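# Global spectral Darboux coordinates for periodic dressing chains of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki wrote the periodic dressing chain of Schrödinger operators as a non-autonomous Hamiltonian system in spectral Darboux coordinates, and related these coordinates to the Noumi–Yamada variables by a locally invertible Poisson map. We extend this result to operators of any order $m$ and any period $N$, coprime or not, and we make it global. Fixing the Casimir functions gives an affine space $\mathbb C^{2g}$. If the parameters $e_1,\dots,e_N$ are distinct, the spectral Darboux coordinates embed the whole of this space symplectically in the Hilbert scheme of $g$ points on the surface $zy=\prod_n(\lambda-e_n)$. For repeated parameters they embed an explicit dense open subset. In both cases we determine the image exactly and invert the map by linear algebra. The chain becomes a Hamiltonian system whose Hamiltonian is a ratio of two determinants.

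## 1. Introduction

A dressing chain is a sequence of differential operators in which each member is a Darboux transform of the preceding one. In a periodic chain, $N$ steps reproduce the first operator up to a shift $\alpha$ of the spectrum. For Schrödinger operators, $\alpha=0$ leads to finite-gap potentials. The case $\alpha\ne0$ leads to the fourth and fifth Painlevé equations and to the Noumi–Yamada systems [1, 2, 3]. Lax operators of higher degree and their Hamiltonians were studied, in quantized form, by Nagoya [5].

Takasaki [4] constructed spectral Darboux coordinates for the Schrödinger chain from Adler's $2\times2$ Lax pair. He found the Hamiltonian in these coordinates and proved that they are related to the Noumi–Yamada variables by a locally invertible rational Poisson map. His construction uses the hyperelliptic form of the spectral curve and assumes that the coordinates are in general position. He also suggested that it might be recast in terms of the $N\times N$ Lax pair of Noumi and Yamada.

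In higher rank, spectral Darboux coordinates are well developed for isospectral flows [6, 7], where they give *birational* symplectic maps to Hilbert schemes of surfaces [8, 9]. The work closest to ours is that of Krichever and Ilyina [10] on periodic triangular difference operators. In our notation they take $\alpha=0$, all $e_n=0$ and $\gcd(m,N)=1$, and obtain Darboux coordinates and a spectral transform between dense open sets. For isomonodromic flows of higher rank one usually uses apparent singularities, which differ from the spectral coordinates [11]. Their relation to Hilbert schemes in rank two is studied in [12].

We address two problems. The first is whether Takasaki's description holds for operators of every order, for every period and every $\alpha$. The second is to find exactly where the change of variables is invertible.

We solve both with the $N\times N$ Lax pair. The coordinates are the points of the spectral curve where the first component of the eigenvector vanishes. Theorem 1 shows that they define a symplectic open immersion into a Hilbert scheme, and it describes the image. Collisions of points and singular spectral curves are allowed. Theorem 2 shows that, for distinct $e_n$, the images of $N!$ chains cover the complement of one interpolation determinant. Both statements go beyond [4] already for $m=2$. Theorem 3 gives the Hamiltonian. It is read off from the spectral curve, and $\alpha$ enters only through the motion of one Casimir function.

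Two classical ideas are used. The reconstruction of a difference operator from functions on its spectral curve goes back to van Moerbeke and Mumford [13] and to Krichever (see [10]); we carry it out with ideals, so that no genericity is needed. The computation of Poisson brackets follows the $r$-matrix method of [6, 7].

Section 2 introduces the chain and its phase space, and Section 3 the spectral curve. The coordinates are defined in Section 4. Section 5 solves the inverse problem and compares the Poisson structures. Section 6 derives the Hamiltonian system, and Section 7 lists the limits of the results. Two computations are placed in appendices.

## 2. Dressing chain of order $m$

We work over $\mathbb C$ and fix $m,N\ge2$ with $(m,N)\neq(2,2)$. Put
$$d=\gcd(m,N),\qquad 2g=(m-1)(N-1)-d+1 .$$

### 2.1 Definition

Let $D=-\partial_x$; a dot denotes $\partial_x$. The chain consists of functions $v_n(x)$, monic operators $K_n$ of order $m-1$ in $D$, and constants $\alpha_n$, all $N$-periodic in $n$. We require that $\mathcal L_n=K_n(D-v_n)$ have no term of order $m-1$ and that
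$$\mathcal L_{n+1}=(D-v_n)K_n+\alpha_n. \tag{2.1}$$
For $m=2$ we have $K_n=D+v_n$, and this is the chain of [4]. Put $\alpha=\alpha_1+\dots+\alpha_N$. Choose $e_1,\dots,e_N$ with $\alpha_n=e_n-e_{n+1}$ for $n<N$, and set
$$Q(\lambda)=\prod_{n=1}^N(\lambda-e_n).$$

### 2.2 Lax pair

Put $G_{n,s}=(D-v_{n+s-1})\cdots(D-v_n)$. There is a unique expansion
$$\mathcal L_n=\sum_{s=1}^m a_{n,n+s}G_{n,s},\qquad a_{n,n+m}=1 .$$
The term of order $m-1$ vanishes if and only if
$$b_n:=a_{n,n+m-1}=v_n+\dots+v_{n+m-1}. \tag{2.2}$$
Equation (2.1) is equivalent to $(D-v_n)\mathcal L_n=(\mathcal L_{n+1}-\alpha_n)(D-v_n)$. Using $DG_{n,s}=G_{n,s+1}+v_{n+s}G_{n,s}$ and $G_{n+1,s}(D-v_n)=G_{n,s+1}$, we obtain
$$\dot a_{n,n+s}=a_{n,n+s}(v_{n+s}-v_n)+\begin{cases}\alpha_n,& s=1,\\ a_{n,n+s-1}-a_{n+1,n+s},&2\le s\le m.\end{cases} \tag{2.3}$$
The equation for $s=m$ follows from (2.2).

Consider infinite matrices with $X_{i+N,j+N}=X_{ij}$. We call $j-i$ the *height* of the entry $X_{ij}$, and assume that the heights of the nonzero entries are bounded above. We identify $X$ with the $N\times N$ matrix $X(z)_{ij}=\sum_sX_{i,j+sN}z^s$. Let $\langle X,Y\rangle$ be the constant term of $\operatorname{tr}X(z)Y(z)$.

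Let $L=(a_{ij})$, with the diagonal $e_1,\dots,e_N$ repeated periodically and with zeros outside the heights $0,\dots,m$. Let $\Lambda_{ij}=\delta_{i+1,j}$ and $M=\Lambda+\operatorname{diag}(v_n)$. Then (2.3) reads
$$\dot L(z)=[L(z),M(z)]+\alpha zE_{N1}. \tag{2.4}$$
This is the compatibility condition of $\alpha z\partial_z\Psi+L\Psi=0$ and $\dot\Psi+M\Psi=0$. For $m=2$ it is the Lax pair of Noumi and Yamada, with $f_n=a_{n,n+1}$.

### 2.3 Phase space

For $r\in\mathbb Z/d$, let $c_r$ be the sum of the $b_n$ with $1\le n\le N$ and $n\equiv r \pmod d$. By (2.2), every $c_r$ equals $(m/d)\sum_{n=1}^N v_n$. We therefore define
$$\mathcal P=\{L:\ c_1=\dots=c_d=:c,\ \text{and } c\ne0\text{ if }d>1\}.$$
For $m=2$, $N=4$, the excluded value $c=0$ is the fixed singularity of the fifth Painlevé equation. If $d=1$, we read $c^{d-1}$ as $1$.

**Proposition 1.** *The chain defines a regular vector field on $\mathcal P$.*

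*Proof.* The kernel of the linear map $(v_n)\mapsto(b_n)$ consists of the $d$-periodic sequences $\gamma$ with zero sum. It has dimension $d-1$, so the image is the subspace $c_1=\dots=c_d$. By (2.3), adding $\gamma$ to $v$ changes $\dot c_r$ by $c(\gamma_{r-1}-\gamma_r)$. Hence exactly one solution $v$ of (2.2) makes all $\dot c_r$ equal, and it is regular on $\mathcal P$. $\square$

For a function $f$ of the entries of $L$, write $df=\langle\nabla f,dL\rangle$ with $\nabla f$ strictly lower triangular. We use the Lie–Poisson bracket $\{f,f'\}=\langle[\nabla f,\nabla f'],L\rangle$, that is,
$$\{a_{ij},a_{pq}\}=\delta_{q\equiv i}\,a_{p,\,j+q-i}-\delta_{j\equiv p}\,a_{i,\,q+j-p}\qquad(i<j,\ p<q), \tag{2.5}$$
with congruences modulo $N$. Up to sign, this is the classical limit of the relations in [5]. For $m=2$ it gives $\{f_n,f_{n+1}\}=-1$, as in [4].

The Hamiltonian vector field of $f$ is the strictly upper triangular part of $[\nabla f,L]$. The gradient of $c_r$ has height $1-m$ and commutes with $\Lambda^m$. Thus $c_r$ is a Casimir function, and $\mathcal P$ is a Poisson manifold.

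## 3. Spectral curve

### 3.1 Expansion at infinity

Put $z=k^N$. Throughout, $\omega$ runs over the $N$-th roots of unity.

**Proposition 2.** *For $L\in\mathcal P$, the matrix $L(k^N)$ has an eigenvalue and a rank-one eigenprojector of the form*
$$\lambda(k)=k^m+\sum_{p<m}u_pk^p,\qquad u_{m-1}=\frac{dc}N,\qquad \Pi(k)_{ij}=k^{i-j}\Bigl(\frac1N+O(k^{-1})\Bigr). \tag{3.1}$$
*All coefficients are regular on $\mathcal P$. The series $\lambda(\omega k)$ are the $N$ distinct eigenvalues.*

*Proof.* Conjugation by $\operatorname{diag}(k,\dots,k^N)$ turns $k^{-m}L(k^N)$ into
$$C^m+k^{-1}\operatorname{diag}(b_n)C^{m-1}+O(k^{-2}),$$
where $C=\Lambda(1)$ is the cyclic shift. The eigenvalue $1$ of $C^m$ is semisimple. Its projector averages over the residue classes modulo $d$. The compression of the second term to this eigenspace is $(dc/N)C^{-1}$. It has the simple eigenvalue $dc/N$, whose projector has all entries $1/N$.

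We now apply the reduction process [15, Ch. II, §2.3]. It says that a simple eigenvalue of the compressed first-order term determines an eigenvalue and a rank-one projector that are analytic in the perturbation parameter, with these initial terms. The expansion involves only the reduced resolvents of $C^m$ and of $(dc/N)C^{-1}$. Its coefficients are therefore polynomial in the $a_{ij}$ and, if $d>1$, in $1/c$. The first two terms of (3.1) distinguish the $\lambda(\omega k)$. $\square$

Taking the trace gives $u_0=\frac1N\sum_n e_n$. We write $u=(u_1,\dots,u_{m-1})$, always assuming $u_{m-1}\neq0$ if $d>1$. Let $\mathcal P_u\subset\mathcal P$ be the corresponding level set.

**Proposition 3.**

1. *The functions $u_1,\dots,u_{m-1}$ are Casimir functions, and $\mathcal P_u\cong\mathbb C^{2g}$.*
2. *Along the chain, $\dot u_1=\alpha/N$ and $\dot u_2=\dots=\dot u_{m-1}=0$.*
3. *The Hamiltonian vector field of $Nu_{-1}$ is $[L,M^0]$, where $M^0-\Lambda$ is diagonal.*

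*Proof.* The matrix $\Theta_p(z)=\sum_\omega(\omega k)^p\,\Pi(\omega k)$ commutes with $L$. By (3.1), it equals $\Lambda^p$ plus terms of smaller height. From $d\lambda(k)=\operatorname{tr}(\Pi(k)\,dL)$ we get
$$du_p=\tfrac1N\langle\Theta_{-p},dL\rangle. \tag{3.2}$$
For $p\ge1$ the matrix $\Theta_{-p}$ is strictly lower triangular and commutes with $L$, so $u_p$ is a Casimir function.

For $1\le p\le m-2$, formula (3.2) also shows that $u_p-\frac1N\sum_{n=1}^Na_{n,n+p}$ depends only on entries of height greater than $p$. So $\mathcal P_u$ is obtained by imposing $d$ linear conditions at height $m-1$ and then solving for one entry at each smaller positive height. There remain $N-d+(m-2)(N-1)=2g$ free coordinates.

By (2.4), $\dot\lambda(k)=\alpha z\Pi(k)_{1N}=\alpha k/N+O(1)$. This proves the second statement.

Finally, let $M^0$ be the part of $\Theta_1$ of height $\ge0$. By (3.2), $\nabla(Nu_{-1})=\Theta_1-M^0$, and $[\Theta_1-M^0,L]=[L,M^0]$. $\square$

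### 3.2 Equation of the spectral curve

Give $\lambda$ the weight $m$ and $z$ the weight $N$. Define
$$W=\operatorname{span}\{z^i\lambda^j:\ i,j\ge0,\ Ni+mj\le 2g-2\}.$$
The condition is equivalent to $N(i+1)+m(j+1)<mN$. Pick's formula for the triangle with vertices $(0,0),(m,0),(0,N)$ then gives $\dim W=g$. For $h\in W$, let $h_{\rm top}$ be the sum of the coefficients of its monomials of weight $2g-2$.

Put $u(k)=k^m+\sum_{p=0}^{m-1}u_pk^p$ and
$$R(\lambda,z)=\prod_{k^N=z}\bigl(\lambda-u(k)\bigr),\qquad \Phi_u(\lambda,z)=\frac{R(\lambda,z)-R(\lambda,0)}z .$$
For $h\in W$ let
$$F_h=Q(\lambda)+z\bigl(\Phi_u(\lambda,z)-h(\lambda,z)\bigr). \tag{3.3}$$
This polynomial is monic of degree $N$ in $\lambda$.

**Proposition 4.**

1. *If $L\in\mathcal P_u$, then $\det(\lambda-L(z))=F_h$ for a unique $h\in W$.*
2. *For every $h\in W$, the equation $F_h(\lambda,k^N)=0$ has a unique root $\lambda(k)=u(k)+u_{-1}k^{-1}+\cdots$. It satisfies*
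$$\partial_\lambda F_h(\lambda(k),k^N)=Nc^{d-1}k^{2g+N-1}\bigl(1+O(k^{-1})\bigr), \tag{3.4}$$
$$Nu_{-1}=c^{1-d}(h_{\rm top}-q), \tag{3.5}$$
*where $c=Nu_{m-1}/d$ and $q$ depends only on $Q$.*
3. *Substitution of this root embeds $A=\mathbb C[\lambda,z]/(F_h)$ in $\mathbb C((k^{-1}))$. Let $\deg$ denote the degree in $k$. Every integer $\ge2g$ is the degree of an element of $A$, and the elements of degree $<2g$ are exactly those of $W$.*

*Proof.* All weights are multiples of $d$, and $mN-m-d=2g+N-2$.

For the first statement, $\det(\lambda-L)=\prod_\omega(\lambda-\lambda(\omega k))$ differs from $R$ by terms of weight less than $mN-m$. These have weight at most $2g+N-2$. The determinant equals $Q$ at $z=0$, which gives (3.3).

For the second, the difference $u(k)-u(\omega k)$ begins with $(1-\omega^m)k^m$ if $\omega^d\ne1$. It begins with $u_{m-1}(1-\omega^{-1})k^{m-1}$ if $\omega^d=1$ and $\omega\ne1$. Hence the product over $\omega\neq1$ begins with
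$$(N/d)^d\,d\,u_{m-1}^{d-1}\,k^{mN-m-d+1}=Nc^{d-1}k^{2g+N-1}.$$
The polynomial $Q-R(\lambda,0)$ has degree at most $N-2$. Let $q$ be its coefficient of weight $2g+N-2$, taken to be zero if there is no such term. Then
$$k^{-(2g+N-2)}F_h\bigl(u(k)+\xi/k,\,k^N\bigr)=Nc^{d-1}\xi+q-h_{\rm top}+O(k^{-1}).$$
The implicit function theorem gives the root and (3.5). The product computed above gives (3.4).

The third statement is proved in Appendix A. $\square$

## 4. Spectral Darboux coordinates

### 4.1 Dirichlet scheme

Let $L\in\mathcal P_u$ and $F=\det(\lambda-L(z))=F_h$. Let $\Delta=(\Delta_1,\dots,\Delta_N)$ be the first row of the adjugate of $\lambda-L(z)$. Thus
$$\Delta\,(\lambda-L(z))=F\,\epsilon,\qquad \epsilon=(1,0,\dots,0). \tag{4.1}$$
The $\Delta_n$ are, up to sign, the maximal minors of the last $N-1$ columns. They vanish simultaneously exactly where $L(z)\psi=\lambda\psi$ has a nonzero solution with $\psi_1=0$. Let $I\subset A$ be the ideal they generate. We call $Z(L)=\operatorname{Spec}A/I$ the *Dirichlet scheme*. Extend the $\Delta_n$ to all $n\le N$ by $\Delta_{n-N}=z\Delta_n$.

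**Proposition 5.** *In $A$ we have, for all $n\le N$,*
$$\Delta_n=c^{d-1}k^{2g+N-n}\bigl(1+O(k^{-1})\bigr), \tag{4.2}$$
$$(\lambda-e_n)\Delta_n=\Delta_{n-m}+\sum_{n-m<i<n}\Delta_i\,a_{in}, \tag{4.3}$$
*with $e_n$ extended periodically. The $\Delta_n$ form a basis of $I$, and $A=W\oplus I$. The schemes $Z(L)$ form a flat family of length $g$ over $\mathcal P$.*

*Proof.* On the curve, the adjugate equals $\partial_\lambda F\cdot\Pi(k)$. So (4.2) follows from (3.1) and (3.4). Relation (4.3) is (4.1).

The span of the $\Delta_n$ is therefore stable under $\lambda$ and $z$, and so equals $I$. It contains one $\Delta_n$ of each degree $\ge2g$. Proposition 4 now gives $A=W\oplus I$.

The $W$-component of a polynomial is found by cancelling leading terms with the $\Delta_n$. This divides only by $c^{d-1}$, so the result depends regularly on $L$. Hence the family of quotients is free with basis $W$. $\square$

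Consider the surface
$$S=\{(\lambda,z,y):\ zy=Q(\lambda)\}.$$
By (3.3), the spectral curve is isomorphic to the curve
$$\Gamma:\quad y+\Phi_u(\lambda,z)=h(\lambda,z) \tag{4.4}$$
in $S$. We regard $Z(L)$ as a subscheme of $S$ in this way.

The singular points of $S$ are the points $(e,0,0)$ with $e$ a multiple root of $Q$. The smooth locus $S^\circ$ is symplectic, with
$$\{\lambda,y\}=y,\qquad\{\lambda,z\}=-z. \tag{4.5}$$
The Hilbert scheme $\operatorname{Hilb}^g(S^\circ)$ is smooth and irreducible of dimension $2g$ [16]. It carries a symplectic form which, on reduced subschemes, is the sum of the forms at the $g$ points [17].

Let $\mathcal P^\circ_u$ be the open set of $L\in\mathcal P_u$ with $Z(L)\subset S^\circ$. If the $e_n$ are distinct, then $\mathcal P_u^\circ=\mathcal P_u$. By Proposition 5, $L\mapsto Z(L)$ is a morphism from $\mathcal P^\circ_u$ to
$$\mathcal X=\{Z\in\operatorname{Hilb}^g(S^\circ):\ W\to\mathcal O(Z)\text{ is bijective}\}.$$
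For $m=2$, the space $W$ consists of the polynomials in $\lambda$ of degree $<g$. In that case $\mathcal X$ is a transverse Hilbert scheme in the sense of [14].

### 4.2 Transition matrix

Let $T(\lambda)$ be the $m\times m$ matrix that sends $(\psi_1,\dots,\psi_m)$ to $(\psi_{N+1},\dots,\psi_{N+m})$ along the solutions of $(L\psi)_n=\lambda\psi_n$, $n\ge1$. Eigenvectors of $L(z)$ correspond to solutions with $\psi_{n+N}=z\psi_n$. So the points of $Z(L)$ are also the pairs $(\lambda,z)$ for which $T(\lambda)$ has an eigenvector with eigenvalue $z$ and first component zero.

Let $m=2$ and $e_1=0$. In the variables $(\psi_1,-\psi_2-v_1\psi_1)$, the matrix $T$ becomes $(-1)^N\hat T$, where $\hat T$ is the transition matrix of [4]. The points of $Z(L)$ then satisfy $\hat T_{12}(\lambda_j)=0$ and $z_j=(-1)^N\hat T_{22}(\lambda_j)$. Since $\det\hat T=(-1)^NQ$, we get $y_j=\hat T_{11}(\lambda_j)$ when $z_j\neq 0$. Thus $(\lambda_j,y_j)$ are exactly Takasaki's coordinates.

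## 5. Inverse problem and Poisson structures

### 5.1 A flag of ideals

Fix $u$ and $Z\in\mathcal X$. There is a unique $h_Z\in W$ such that
$$y+\Phi_u=h_Z\quad\text{on }Z. \tag{5.1}$$
Let $F=F_{h_Z}$, let $A$ be its coordinate ring, and let $I\subset A$ be the ideal of $Z$. Then $A=W\oplus I$. By Proposition 4, the degrees of the nonzero elements of $I$ are exactly the integers $\ge2g$.

We claim that
$$I/zI\cong\mathbb C[\lambda]/(Q) \tag{5.2}$$
as a $\mathbb C[\lambda]$-module. The right side is $A/zA$, so it suffices to show that $I$ is locally principal at each point of $\Gamma$ with $z=0$. This is clear outside $Z$. At a point of $Z$ with $z=0$ we have $(\partial_\lambda F,\partial_zF)=(Q'(\lambda),-y)$. This vector is nonzero because $Z\subset S^\circ$. So $\Gamma$ is smooth there, and (5.2) follows.

Define
$$I_n=zI+\prod_{j>n}(\lambda-e_j)\,I\qquad(0\le n\le N),$$
where the product is over $n<j\le N$. Extend this by $I_{n-N}=zI_n$. By (5.2), $I_n$ has codimension $N-n$ in $I$, and $(\lambda-e_n)I_n\subset I_{n-1}$. Moreover, for $0\le n\le N$, the quotient $I_n/zI$ is the *only* submodule of $I/zI$ with characteristic polynomial $\prod_{j\le n}(\lambda-e_j)$.

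Let $\mathcal X_u$ be the set of $Z\in\mathcal X$ such that
$$I_n\text{ has no nonzero element of degree}<2g+N-n\qquad(1\le n<N). \tag{5.3}$$
For each $n$, this says that one determinant of size $N-n$ is nonzero.

### 5.2 Reconstructing the chain

**Proposition 6.** *The map $L\mapsto Z(L)$ is a bijection from $\mathcal P^\circ_u$ onto $\mathcal X_u$.*

*Proof.* i) Let $Z=Z(L)$. Since $Z$ lies on (4.4), the polynomial $F_{h_Z}$ is $\det(\lambda-L)$. By (4.3), the $\Delta_j$ with $j\le n$ span an ideal containing $zI$, for $0\le n\le N$. Modulo $zI$, multiplication by $\lambda$ acts on it triangularly with eigenvalues $e_1,\dots,e_n$. This ideal is therefore $I_n$.

Hence (5.3) holds, and $\Delta_n$ is the only element of $I_n$ of the form (4.2). So $Z$ determines the $\Delta_n$, and (4.3) then determines $L$.

ii) Conversely, let $Z\in\mathcal X_u$ and $1\le n\le N$. The elements of $I$ of degree $\le2g+N-n$ form a space of dimension $N-n+1$, which must meet $I_n$ nontrivially. By (5.3), $I_n$ contains a unique element $\Delta_n$ of the form (4.2). Put $\Delta_{n-N}=z\Delta_n$.

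The $\Delta_j$ form a basis of $I$, by their degrees. Those with $j\le n$ form a basis of $I_n$, by codimension. The element $(\lambda-e_n)\Delta_n$ lies in $I_{n-1}$ and has the same leading term as $\Delta_{n-m}$. It therefore has an expansion (4.3), and this defines a periodic band matrix $L$.

iii) Write the bracket in (4.2) as $1+\delta_n/k+\cdots$, where $\delta_n$ is $N$-periodic. The subleading terms of (4.3) give
$$u_{m-1}+\delta_n=\delta_{n-m}+b_{n-m+1}.$$
Summing over a residue class modulo $d$ gives $c_r=Nu_{m-1}/d$ for all $r$. So $L\in\mathcal P$.

By (4.3), $\Delta$ is a left eigenvector of $L(k^N)$ with eigenvalue $\lambda(k)$. The $N$ conjugates of $\lambda(k)$ are distinct, so $\det(\lambda-L)=F$. The first two terms identify $\lambda(k)$ with the series of Proposition 2. Hence $L\in\mathcal P_u$.

iv) Represent $\Delta_1,\dots,\Delta_N$ by polynomials of degree $<N$ in $\lambda$. By Lagrange interpolation, (3.4) and (4.2), the coefficient of $\lambda^{N-1}$ in $\Delta_n$ is
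$$\sum_\omega\frac{\Delta_n}{\partial_\lambda F}\bigl(\lambda(\omega k),k^N\bigr)=\sum_\omega(\omega k)^{1-n}\Bigl(\frac1N+O(k^{-1})\Bigr).$$
This is a polynomial in $z$, so it equals $\delta_{n1}$.

The row $\Delta(\lambda-L)$ is divisible by $F$. It has degree $N$ in $\lambda$, with leading coefficient $\epsilon$. Thus (4.1) holds, $\Delta$ is the first row of the adjugate, and $Z(L)=Z$. $\square$

The inverse map consists only of linear algebra. For instance, suppose that the $e_n$ are distinct and that $Z$ consists of $g$ points with $z_j\ne0$. Let $w_0,w_1,\dots$ be a basis of $A$ with increasing degrees; for $d=1$ one can take the monomials $z^i\lambda^j$ with $j<N$. Then $\Delta_n$ is proportional to the determinant of the values of $w_0,\dots,w_{g+N-n}$ at
$$(\lambda,z),\quad(\lambda_1,z_1),\dots,(\lambda_g,z_g),\quad(e_{n+1},0),\dots,(e_N,0).$$

**Proposition 7.** *The set $\mathcal P_u^\circ$ is dense in $\mathcal P_u$, and $L\mapsto Z(L)$ is an open immersion on it.*

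*Proof.* The scheme $Z(L)$ avoids $z=0$ if and only if $L(0)$ has no eigenvector with $\psi_1=0$. This holds if and only if
$$\sigma(L)=\det\bigl(\epsilon L(0)^j\bigr)_{0\le j<N}\neq0 .$$
Replace $a_{n,n+1}$ by $a_{n,n+1}+t\eta^n$, with $\eta=e^{2\pi i/N}$. We have $\sum_{n=1}^N\eta^n=0$. When $m=d=2$, the sums over even and odd $n$ also vanish, since $N\ge4$. By the proof of Proposition 3, this line stays in $\mathcal P_u$.

Along the line, $\sigma$ has the nonzero leading term $\prod_{n<N}(t\eta^n)^{N-n}$. So $\mathcal P^\circ_u$ is nonempty, and hence dense in $\mathcal P_u\cong\mathbb C^{2g}$. By Zariski's main theorem, an injective morphism between smooth irreducible complex varieties of equal dimension is an open immersion. $\square$

### 5.3 Comparing the Poisson structures

By Proposition 7, on a dense open subset of $\mathcal P_u$ the scheme $Z(L)$ consists of $g$ points with distinct nonzero $z_j$.

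**Proposition 8.** *On this subset,*
$$\{\lambda_i,\lambda_j\}=\{z_i,z_j\}=0,\qquad\{\lambda_i,z_j\}=-\delta_{ij}z_j .$$

*Proof.* i) Consider one point $(\lambda,z)$ of $Z(L)$, and let $Y$ consist of the last $N-1$ columns of $X=L(z)-\lambda$. The point is reduced, so $Y$ has rank $N-2$; otherwise all maximal minors would vanish to second order. Let $\psi$ be the eigenvector with $\psi_1=0$. Let $\chi,\tilde\chi$ be a basis of the left kernel of $Y$. Then
$$X\psi=0,\qquad(\chi X)_j\psi_j=(\tilde\chi X)_j\psi_j=0\quad\text{for each }j. \tag{5.4}$$

Let $\ell_\chi$ be the affine function $\chi L(z)\psi$ of $L$, with $\chi,\psi,z$ held fixed. Differentiate $X\psi=0$ as $L$ varies, keeping $\psi_1=0$, and multiply by $\chi$. This gives
$$d\ell_\chi=(\chi\psi)\,d\lambda-(\chi L'\psi)\,dz,\qquad L'=\partial_zL. \tag{5.5}$$

By taking a Schur complement in $Y$, we see that $Z(L)$ is locally cut out of the plane by two functions. Up to sign, their differentials are the right sides of (5.5) for $\chi$ and $\tilde\chi$. Reducedness therefore gives
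$$J:=(\chi\psi)(\tilde\chi L'\psi)-(\tilde\chi\psi)(\chi L'\psi)\ne0 .$$
So $d\ell_\chi$ and $d\ell_{\tilde\chi}$ span the same space as $d\lambda$ and $dz$.

ii) Put $\hat X=L(\zeta)-\mu$, with $\mu$ arbitrary. Appendix B shows that
$$\begin{aligned}\{L_{ij}(z),L_{pq}(\zeta)\}={}&\delta_{iq}\bigl(\rho_{ij}(\zeta,z)\hat X_{pj}+\rho_{pi}(z,\zeta)X_{pj}\bigr)\\&-\delta_{jp}\bigl(\rho_{jq}(z,\zeta)X_{iq}+\rho_{ij}(\zeta,z)\hat X_{iq}\bigr),\end{aligned} \tag{5.6}$$
where $\rho_{ij}(z,\zeta)$ is $z/(z-\zeta)$ for $i<j$ and $\zeta/(z-\zeta)$ for $i\ge j$.

Let $(\mu,\zeta)$ be another point of $Z(L)$, with vectors $\hat\chi,\hat\psi$. Contract (5.6) with $\chi_i\psi_j\hat\chi_p\hat\psi_q$. The four terms contain, respectively, the factors
$$(\hat\chi\hat X)_j\psi_j,\qquad(X\psi)_p,\qquad(\chi X)_q\hat\psi_q,\qquad(\hat X\hat\psi)_i .$$
All of these vanish, because $\psi_1=\hat\psi_1=0$. By step i), the coordinates of different points commute.

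iii) Now put $\mu=\lambda$, contract (5.6) with $\chi_i\psi_j\tilde\chi_p\psi_q$, and let $\zeta\to z$. The two middle terms vanish by (5.4). In the other two we use $\hat X=X+(\zeta-z)L'+\cdots$ and $(\zeta-z)\rho_{ij}(\zeta,z)\to z$. The result is $\{\ell_\chi,\ell_{\tilde\chi}\}=zJ$.

By (5.5), the same bracket equals $-J\{\lambda,z\}$. Hence $\{\lambda,z\}=-z$. $\square$

These are the brackets (4.5). An identity of Poisson tensors extends from a dense open set, so Propositions 3 and 6–8 yield our first main result.

**Theorem 1.** *Let $m,N\ge2$, $(m,N)\ne(2,2)$. Let $e_1,\dots,e_N$ and $u$ be arbitrary, with $u_{m-1}\ne0$ if $d>1$. The Dirichlet scheme defines a symplectic isomorphism from the dense open subset $\mathcal P^\circ_u$ of $\mathcal P_u\cong\mathbb C^{2g}$ onto the open subset $\mathcal X_u$ of $\operatorname{Hilb}^g(S^\circ)$ defined by (5.3). Its inverse is given by (5.1), (4.2) and (4.3). If the $e_n$ are distinct, the isomorphism is defined on all of $\mathcal P_u$.*

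### 5.4 Reordering the parameters

Suppose that the $e_n$ are distinct. The objects $S$, $\mathcal X$ and $\Phi_u$ do not depend on their order, but the flag $I_n$ does.

For $Z\in\mathcal X$, (5.2) gives coordinates $\pi_1,\dots,\pi_N$ on $I/zI$ in which $\lambda$ acts as $\operatorname{diag}(e_j)$. The ideal $I_n$ is defined by $\pi_j=0$ for $j>n$. Choose $P_i\in I$ of degree $2g+i$ for $0\le i<N$. Nonzero elements of $zI$ have degree $\ge2g+N$, so the matrix $(\pi_j(P_i))$ is invertible.

Condition (5.3) says that the minors of this matrix with rows $i<N-n$ and columns $j>n$ are nonzero. By Gaussian elimination, every invertible matrix has this property after a permutation of its columns. Thus $Z\in\mathcal X_u$ for some ordering.

Interchanging $e_n$ and $e_{n+1}$, where $n<N$, changes only $I_n$ among $I_0,\dots,I_N$. By (4.3), it replaces $\Delta_n$ by $\Delta_n-(\alpha_n/a_{n,n+1})\Delta_{n+1}$. So $L(z)$ is conjugated by
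$$1+\frac{\alpha_n}{a_{n,n+1}}E_{n+1,n}, \tag{5.7}$$
which is the usual Bäcklund transformation [3, 5]. This proves the following.

**Theorem 2.** *If the $e_n$ are distinct, then for each $u$ the variety $\mathcal X$ is covered by $N!$ open copies of $\mathbb C^{2g}$. They are the spaces $\mathcal P_u$ for the $N!$ orderings of the $e_n$. They are glued by compositions of the transformations (5.7), which leave the spectral Darboux coordinates unchanged.*

## 6. Hamiltonian system

### 6.1 Deriving the Hamiltonian

Define a regular function on $\mathcal X$, depending on $u$, by
$$H(u;Z)=c^{1-d}\,(h_Z)_{\rm top},\qquad c=Nu_{m-1}/d .$$
Let $w_1,\dots,w_g$ be the monomials in $W$. Put $\tau_i=1$ if $w_i$ has weight $2g-2$, and $\tau_i=0$ otherwise. For reduced $Z$, Cramer's rule applied to (5.1) gives
$$H=-c^{1-d}\,\frac{\det\begin{pmatrix}w_i(\lambda_j,z_j)&y_j+\Phi_u(\lambda_j,z_j)\\ \tau_i&0\end{pmatrix}}{\det\bigl(w_i(\lambda_j,z_j)\bigr)}, \tag{6.1}$$
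where $j$ labels the rows and $i$ the columns.

By (3.5), $H(u;Z(L))$ differs from $Nu_{-1}$ by a Casimir function. Split the vector field (2.4) as
$$[L,M^0]+\bigl([L,\gamma]+\alpha zE_{N1}\bigr),\qquad\gamma=M-M^0\ \text{diagonal}.$$
By Proposition 3 and Theorem 1, the first summand fixes $u$ and moves $Z$ along the Hamiltonian vector field of $H$.

The second summand does not move $Z$. Indeed, $\alpha zE_{N1}$ changes only the first column of $L(z)$, and the $\Delta_n$ do not involve that column. The term $[L,\gamma]$ changes $\Delta_n$ at the rate $(\gamma_n-\gamma_1)\Delta_n$. So the ideal of the $\Delta_n$ in $\mathbb C[\lambda,z]$ is stationary. This proves the assertion where all $z_j\ne0$, and hence everywhere by density.

The motion of $u$ is given by Proposition 3. We arrive at the last main result.

**Theorem 3.** *For every $\alpha$, the isomorphisms of Theorem 1 transform the periodic dressing chain of order $m$ into the Hamiltonian system on $\mathcal X_u$ with Hamiltonian (6.1), where*
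$$u_1=\frac{\alpha x}N+\text{const},\qquad u_2,\dots,u_{m-1}\ \text{are constant}.$$
*At reduced subschemes with all $y_j\neq0$, put $z_j=Q(\lambda_j)/y_j$. The system then reads*
$$\dot\lambda_j=y_j\frac{\partial H}{\partial y_j},\qquad\dot y_j=-y_j\frac{\partial H}{\partial\lambda_j}.$$

The function $H$ is symmetric in the $e_n$. For distinct $e_n$, the $N!$ chains of Theorem 2 are therefore restrictions of one Hamiltonian system on $\mathcal X$.

### 6.2 Case studies

We omit terms of $H$ that depend only on $x$.

**Order $m=2$.** Here (6.1) is the Lagrange interpolation formula
$$H=c^{1-d}\sum_{j=1}^g\frac{y_j+\Phi_u(\lambda_j,z_j)}{\prod_{l\ne j}(\lambda_j-\lambda_l)}.$$
Take $e_1=0$. Section 4.2 gives $F=Q-z\operatorname{tr}\hat T+(-1)^Nz^2$. Also $c^{d-1}$ equals $1$ for odd $N$ and $\sum_n v_n$ for even $N$. This recovers both Hamiltonians of [4].

**Order $m=3$, period $N=2$.** Take $u_2=0$ and $2u_1=\alpha x$. Then $g=1$ and $H=y-z^2-\alpha xz$. The substitution $\lambda=e_1+pz$ gives $\{z,p\}=1$ and
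$$H=p^2z+\alpha_1p-z^2-\alpha xz .$$
This is a Hamiltonian of the second Painlevé equation.

**Order $m=3$, period $N=4$.** Now $g=3$ and $W=\operatorname{span}\{1,\lambda,z\}$. The generic spectral curve is not hyperelliptic. Taking norms gives
$$\Phi_u\equiv-z^2-4u_2\lambda z-(2u_2^2+4u_1)\lambda^2\pmod W .$$
With $u_2=0$ and $4u_1=\alpha x$, the sixth-order system has the Hamiltonian
$$H=\frac{\det\bigl(1,\ \lambda_j,\ y_j-z_j^2-\alpha x\lambda_j^2\bigr)_{j=1,2,3}}{\det\bigl(1,\ \lambda_j,\ z_j\bigr)_{j=1,2,3}},\qquad z_j=\frac{Q(\lambda_j)}{y_j}.$$

## 7. Conclusion

The spectral description of the Schrödinger chain extends to every order and period. Its non-autonomous part causes no correction to the Hamiltonian, because the term $\alpha zE_{N1}$ lies in the one column that the Dirichlet scheme ignores. The change of variables is an isomorphism onto an explicit open subset of a Hilbert scheme.

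Three points are not covered. For $d>1$ we have excluded $c=0$, where the expansion at infinity changes type. For repeated $e_n$ we have not extended the map to matrices whose Dirichlet scheme meets a singular point of $S$. Finally, we have treated only the flow in $x$, and not the deformations that vary $u_2,\dots,u_{m-1}$.

## Appendix A. Degrees of functions on the spectral curve

We prove the third statement of Proposition 4. The $N$ series $\lambda(\omega k)$ are distinct. A polynomial of degree $<N$ in $\lambda$ that vanishes at $(\lambda(k),k^N)$ vanishes at all the conjugates, so it is zero. Thus $A$ embeds in $\mathbb C((k^{-1}))$, and $W$ embeds in $A$.

For nonzero $P\in A$, the product of the conjugates of $P$ is a nonzero polynomial in $z$. Hence $\deg P\ge0$. The degrees form a semigroup. It contains $m$, $N$ and, by (3.4), $mN-m-d+1$. These three numbers have no common factor, so every residue class modulo $N$ contains a degree.

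For $0\le r<N$, choose $P_r\in A$ of least degree congruent to $r$. Cancelling leading terms shows that the $P_r$ form a $\mathbb C[z]$-basis of $A$. So do $1,\lambda,\dots,\lambda^{N-1}$. Therefore
$$\det\bigl(P_r(\lambda(\omega k),k^N)\bigr)_{r,\omega}$$
is a nonzero constant multiple of the Vandermonde determinant of the $\lambda(\omega k)$.

The first determinant has degree $\sum_r\deg P_r$, since its leading coefficient is a nonzero multiple of $\det(\omega^r)$. The square of the second is $\pm\prod_\omega\partial_\lambda F_h(\lambda(\omega k),k^N)$, which has degree $N(2g+N-1)$. The number of gaps, that is, of non-negative integers that are not degrees, is thus
$$\sum_{r=0}^{N-1}\frac{\deg P_r-r}N=\frac{2g+N-1}2-\frac{N-1}2=g .$$

If $n$ is a gap, then for each $0\le j\le n$ one of $j$ and $n-j$ is a gap. So $n<2g$. Hence every integer $\ge2g$ is a degree, and the elements of degree $<2g$ form a space of dimension $g$. This space contains $W$, because the degree is at most the weight. It therefore equals $W$.

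## Appendix B. Poisson brackets of the Lax matrix

Let $L^+(z)=L(z)-\operatorname{diag}(e_n)$. Write $[\,\cdot\,]$ for the indicator of a condition, so that
$$L^+_{ij}(z)=\sum_{s\ge[j\le i]}a_{i,j+sN}z^s .$$
By (2.5),
$$\{L_{ij}(z),L_{pq}(\zeta)\}=\delta_{iq}\,U_{pij}(\zeta,z)-\delta_{jp}\,U_{ijq}(z,\zeta),$$
where
$$U_{ijq}(z,\zeta)=\sum_{s\ge s_0,\ t\ge t_0}a_{i,q+(s+t)N}\,z^s\zeta^t,\qquad s_0=[j\le i],\quad t_0=[q\le j].$$

For $r\ge s_0+t_0-1$, the sum of $z^s\zeta^t$ over $s+t=r$ equals
$$\frac{z^{r-t_0+1}\zeta^{t_0}-z^{s_0}\zeta^{r-s_0+1}}{z-\zeta}.$$
Since $s_0+t_0-1\le[q\le i]\le s_0+t_0$, summing over $r\ge[q\le i]$ gives
$$U_{ijq}(z,\zeta)=\rho_{jq}(z,\zeta)L^+_{iq}(z)+\rho_{ij}(\zeta,z)L^+_{iq}(\zeta).$$
This is (5.6) with $L^+(z)$ and $L^+(\zeta)$ in place of $X$ and $\hat X$.

Restoring the diagonal parts changes the right side by
$$\delta_{iq}\delta_{jp}\,(e_j-e_i)\bigl(\rho_{ij}(\zeta,z)+\rho_{ji}(z,\zeta)\bigr).$$
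The last factor vanishes for $i\ne j$, and $e_j-e_i$ vanishes for $i=j$. This proves (5.6).
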